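# The Weyl twist as a groupoid of partial isometries: a short proof of the Γ-Cartan reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Fuller, Pitts and Reznikoff proved that every $\Gamma$-Cartan pair $(A,D)$ comes from a $\Gamma$-graded twist, extending the Kumjian–Renault theorem. We give a short proof from first principles. In the GNS representation of the conditional expectation, the twist is a set of operators: homogeneous normalizers cut down to eigenspaces of $D$. Its product is the operator product, and the required isomorphism is conjugation by a unitary. We also obtain the converse and the rigidity theorem. There are no countability assumptions, and $\Gamma$ need not be abelian.

## 1. Statements and background

### Graded pairs

Let $\Gamma$ be a discrete group with identity $e$. A *grading* of a C\*-algebra $A$ is a family of closed subspaces $(A_t)_{t\in\Gamma}$ with dense span such that $A_tA_u\subseteq A_{tu}$ and $A_t^*=A_{t^{-1}}$, together with a faithful conditional expectation $\Phi:A\to A_e$ that vanishes on $A_t$ for $t\ne e$ (compare [E]). The setting of [BFPR] is a strongly continuous action of $\hat\Gamma$, with $\Gamma$ abelian. There the $A_t$ are the spectral subspaces and $\Phi$ is averaging.

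A *normalizer* of a subalgebra $D$ is an element $n$ with $n^*Dn\cup nDn^*\subseteq D$. The pair $(A,D)$ is *$\Gamma$-Cartan* if the normalizers densely span $A$ and $D$ is a Cartan subalgebra of $A_e$. The latter means that:

- $D$ is maximal abelian in $A_e$ and contains an approximate unit of $A_e$;
- there is a faithful conditional expectation $E_0:A_e\to D$;
- the normalizers in $A_e$ densely span $A_e$.

### Twists

A *twist* is a locally trivial central extension
$$\mathbb T\times X\xrightarrow{\ \iota\ }\Sigma\xrightarrow{\ q\ }G$$
of locally compact Hausdorff groupoids with common unit space $X$, where $G$ is étale. Thus $\mathbb T$ acts freely on $\Sigma$ by $z\sigma=\iota(z,r(\sigma))\sigma=\sigma\iota(z,s(\sigma))$, and $G=\Sigma/\mathbb T$ is covered by open bisections over which $q$ is a trivial $\mathbb T$-bundle.

A *grading* of the twist is a continuous homomorphism $c:G\to\Gamma$. We also write $c$ for $c\circ q$. An étale groupoid is *effective* if the interior of $\{g:r(g)=s(g)\}$ is its unit space.

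A function $f$ on $\Sigma$ is *covariant* if $f(z\sigma)=\bar zf(\sigma)$. Put $\Sigma_x=s^{-1}(x)$. The continuous, compactly supported covariant functions form a $*$-algebra $C_c(\Sigma;G)$ under
$$(f*g)(\sigma)=\sum_{\tau\in\Sigma_{s(\sigma)}/\mathbb T}f(\sigma\tau^{-1})g(\tau),\qquad f^*(\sigma)=\overline{f(\sigma^{-1})}.$$
Let $\ell^2_x$ be the space of covariant functions on $\Sigma_x$ that are square-summable over $\Sigma_x/\mathbb T$. Convolution defines a representation $\pi$ on $\ell^2=\bigoplus_x\ell^2_x$, and $C^*_r(\Sigma;G)$ is the closure of $\pi(C_c(\Sigma;G))$. The functions supported in $q^{-1}(X)$ give, after closure, the subalgebra $C_0(X)$. Those supported in $c^{-1}(t)$ similarly give a subspace $C_r^*(\Sigma;G)_t$.

Let $\delta_\sigma$ be the covariant function that equals $1$ at $\sigma$ and vanishes off $\mathbb T\sigma$. Then $\delta_{z\sigma}=z\delta_\sigma$, and taking one $\sigma$ from each orbit in $\Sigma_x$ gives an orthonormal basis of $\ell^2_x$. With inner products linear in the first variable,
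$$\langle\pi(f)\delta_\tau,\delta_\sigma\rangle=f(\sigma\tau^{-1})\qquad(\sigma,\tau\in\Sigma_x).\tag{1}$$

### The theorems

**Theorem A.** *Let $(A,D)$ be a $\Gamma$-Cartan pair. There are a $\Gamma$-graded twist $\Sigma\to G$, with $c^{-1}(e)\subseteq G$ effective, and a $*$-isomorphism $\Psi:A\to C_r^*(\Sigma;G)$ such that*
$$\Psi(D)=C_0(G^{(0)}),\qquad \Psi(A_t)=C_r^*(\Sigma;G)_t\quad(t\in\Gamma).$$

For abelian $\Gamma$, a character $\omega\in\hat\Gamma$ acts on both algebras by multiplying elements of degree $t$ by $\omega(t)$. So $\Psi$ is $\hat\Gamma$-covariant, and Theorem A contains the main theorem of [BFPR, §4].

**Theorem B.** *Let $\Sigma'\to G'$ be a twist graded by $c':G'\to\Gamma$, with $c'^{-1}(e)$ effective. Then $(C_r^*(\Sigma';G'),C_0(G'^{(0)}))$ is $\Gamma$-Cartan, and the graded twist constructed from it in Theorem A is isomorphic to $\Sigma'\to G'$. Consequently, a grading-preserving isomorphism between two such pairs induces an isomorphism of the graded twists.*

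This contains the converse and the rigidity theorem of [BFPR, §§5–6].

### Earlier proofs

For trivial $\Gamma$ and separable $A$, these results are due to Renault [Re], building on Kumjian [K]. Kwaśniewski–Meyer [KM] and Raad [Ra] removed separability.

The proof of the graded theorem in [BFPR] takes about fifteen journal pages after the preliminaries, and draws on [K], [DP] and [P]. It builds the twist from germs of normalizers, identifies the germs with linear functionals, and passes between the two descriptions.

There are also more general frameworks: Fell bundles over inverse semigroups [BE], local modules and canonical states [EP], and the Cartan semigroups of Bice, Clark, Lin and McCormick [BCLM]. Theorem A can be deduced quickly from [BCLM] once Lemma 2 below is known. The work then lies in their representation theorem, which develops a domination relation, a groupoid of ultrafilters, and a twist over that groupoid.

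### What is new

The contribution is the proof. We define the twist as a set of partial isometries, which for the diagonal in $M_k(\mathbb C)$ is just $\{ze_{ij}:z\in\mathbb T\}$. This removes several parts of the earlier arguments.

- There are no germs or filters. Nothing is needed to show that the product on $\Sigma$ is well defined or associative.
- The isomorphism is conjugation by a unitary, so it is automatically multiplicative, $*$-preserving and isometric.
- One matrix identity, Lemma 4, both proves continuity of the groupoid operations and identifies the regular representation.
- Rigidity follows because an orthonormal basis cannot be enlarged. No analysis of the supports of normalizers is needed.

We use only basic C\*-algebra theory and partitions of unity. No result on Cartan subalgebras is assumed, so the case $\Gamma=\{e\}$ is a complete proof of Renault's reconstruction theorem.

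There is also a small gain in generality. For nonabelian $\Gamma$, the appendix of [BFPR] assumes that the *homogeneous* normalizers densely span $A$, and records the expectation that all normalizers would suffice. Lemma 2(a) confirms this.

Several ingredients are known, and we reprove them. Lemma 1 is a spatial form of Kumjian's partial homeomorphisms, and the functions $\hat a$ and their weak topology also go back to [K]. Lemma 2(a) for abelian $\Gamma$ is in [BFPR], and Lemma 2(b) is the stability condition of [BCLM]. That normalizers give parallel or orthogonal GNS vectors is observed in [BFPR], following [P]. Our partial isometries are concrete counterparts of the images of normalizers in the local modules of [EP]. Comparing GNS and regular representations is the last step of the classical proof; here we work in the GNS representation from the start.

## 2. The eigenspaces of $D$

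Sections 2–5 prove Theorem A. Fix a $\Gamma$-Cartan pair, write $D=C_0(X)$, and let $E=E_0\circ\Phi$. This is a faithful conditional expectation of $A$ onto $D$.

We begin with two standard observations. First, an approximate unit $(u_i)\subseteq D$ of $A_e$ is one for $A$, because for $a\in A_t$ we have
$$\|a-au_i\|^2=\|(1-u_i)a^*a(1-u_i)\|\to0.$$
Hence every normalizer $n$ satisfies $n^*n=\lim n^*u_in\in D$, and likewise $nn^*\in D$.

Second, a finite sum $a=\sum a_t$ with $a_t\in A_t$ satisfies $a_t^*a_t\le\sum_u a_u^*a_u=\Phi(a^*a)$. So $a\mapsto a_t$ is well defined and extends to a contractive $D$-bimodule projection $\Phi_t:A\to A_t$, with
$$\Phi_t(a)^*=\Phi_{t^{-1}}(a^*),\qquad\Phi_t(a)^*\Phi_t(a)\le\Phi(a^*a).\tag{2}$$

For $x\in X$, let $(H_x,\xi_x)$ be the GNS space and cyclic vector of the state $a\mapsto E(a)(x)$. Since $E$ is faithful, $A$ acts faithfully on $H=\bigoplus_xH_x$, and we regard $A$ as a subalgebra of $B(H)$. Let $p_x$ be the projection onto the eigenspace
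$$K_x=\{\xi\in H: d\xi=d(x)\xi\text{ for all }d\in D\}.$$
(In the end, $H_x$ will correspond to arrows with source $x$, and $K_x$ to arrows with range $x$.)

The spaces $K_x$ are mutually orthogonal. We have $\xi_x\in K_x$, because $E(a^*d)(x)=E(a^*)(x)\,d(x)$. For a normalizer $n$ we have $\|np_x\|^2=(n^*n)(x)$.

**Lemma 1.** *Let $n$ be a normalizer with $(n^*n)(x)=1$. There is $y\in X$ with $d(y)=(n^*dn)(x)$ for all $d\in D$. Moreover $(nn^*)(y)=1$, and $n$ maps $K_x$ unitarily onto $K_y$, with inverse $n^*$.*

*Proof.* Each $d\in D$ commutes with $nn^*$, so
$$dn(n^*n)=n(n^*dn).\tag{3}$$
Thus $dn\xi=(n^*dn)(x)\,n\xi$ for $\xi\in K_x$. Since $n\xi_x\ne0$, the functional $d\mapsto(n^*dn)(x)$ is multiplicative. It takes the value $1$ at $nn^*$, so it is evaluation at a point $y$. Hence $nK_x\subseteq K_y$.

By the same argument, $n^*$ maps $K_y$ into a single eigenspace. That eigenspace is $K_x$, since $n^*n\xi_x=\xi_x$. Finally, $n^*n=1$ on $K_x$ and $nn^*=1$ on $K_y$. ∎

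By rescaling, every normalizer maps each $K_x$ into a single eigenspace. The vectors $n\xi_x$ densely span $H$, so $H=\bigoplus_xK_x$. An operator preserving every $K_x$ therefore commutes with $D$. Since $D$ is maximal abelian in $A_e$, we obtain:

> **(M)** An element of $A_e$ that maps every $K_x$ into itself belongs to $D$.

Let $N$ be the set of *homogeneous* normalizers, those lying in some $A_t$. It contains $D$ and is closed under products, adjoints and scalar multiples.

**Lemma 2.**

(a) *$N\cap A_t$ densely spans $A_t$.*

(b) *$nE(n)^*\in D$ for every $n\in N$.*

*Proof.* (a) Since the normalizers densely span $A$, it suffices to show that $b=\Phi_t(n)$ is a normalizer whenever $n$ is.

Fix $x\in X$. If $(n^*n)(x)=0$, then $b$ vanishes on $K_x$, because $b^*b\le n^*n$ by (2). Otherwise rescale so that $(n^*n)(x)=1$, and take $y$ from Lemma 1. Applying $\Phi_t$ to (3) gives $db(n^*n)=b(n^*dn)$, so $bK_x\subseteq K_y$. The same argument for $n^*$ gives $b^*K_y\subseteq K_x$.

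In both cases $b^*db\in A_e$ maps $K_x$ into itself, for every $d\in D$. So $b^*Db\subseteq D$ by (M). Replacing $(n,t)$ by $(n^*,t^{-1})$ gives $bDb^*\subseteq D$.

(b) We may assume $n\in A_e$, since otherwise $E(n)=0$. If $E(n)(x)=0$, then $nE(n)^*$ vanishes on $K_x$. If $E(n)(x)=\langle n\xi_x,\xi_x\rangle\neq0$, then the eigenspace containing $nK_x$ must be $K_x$. Now apply (M). ∎

## 3. The groupoid

Define
$$\boxed{\ \Sigma=\{np_x: n\in N,\ x\in X,\ (n^*n)(x)=1\}\subseteq B(H).\ }$$
By Lemma 1, $\sigma=np_x\in\Sigma$ is a partial isometry with
$$\sigma^*\sigma=p_x,\qquad\sigma\sigma^*=p_y,\qquad\sigma^*=n^*p_y\in\Sigma.$$
Put $s(\sigma)=x$ and $r(\sigma)=y$. If $mp_y\in\Sigma$, then $(mp_y)(np_x)=mnp_x$ has norm one, so it lies in $\Sigma$. Also $p_x=dp_x\in\Sigma$ for any $d\in D$ with $d(x)=1$.

Hence $\Sigma$ is a groupoid under operator multiplication, with inverse $\sigma\mapsto\sigma^*$ and units $p_x$. The circle acts freely by scalar multiplication. Setting $G=\Sigma/\mathbb T$ and $\iota(z,x)=zp_x$ gives a central extension of groupoids $\mathbb T\times X\to\Sigma\xrightarrow{q}G$.

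For $\sigma\in\Sigma_x$ and $a\in A$, put
$$\xi_\sigma=\sigma\xi_x\in H_x,\qquad\hat a(\sigma)=\langle a\xi_x,\xi_\sigma\rangle.$$
Then $\xi_\sigma$ is a unit vector in $K_{r(\sigma)}$. Since $\xi_{z\sigma}=z\xi_\sigma$, the function $\hat a$ is covariant.

**Lemma 3.** *If $\sigma,\tau\in\Sigma_x$ and $z=\langle\xi_\sigma,\xi_\tau\rangle\ne0$, then $\sigma=z\tau$. Taking one $\sigma$ from each $\mathbb T$-orbit in $\Sigma_x$ gives an orthonormal basis $(\xi_\sigma)$ of $H_x$.*

*Proof.* Distinct eigenspaces are orthogonal, so $r(\sigma)=r(\tau)$. Thus $\tau^*\sigma=np_x$ for some $n\in N$, and $E(n)(x)=\langle n\xi_x,\xi_x\rangle=z$. By Lemma 2(b), $\bar z\,\tau^*\sigma=nE(n)^*p_x$ is a scalar multiple of $p_x$. Hence $\sigma=\tau\tau^*\sigma$ is a scalar multiple of $\tau$, and the scalar must be $z$.

This proves orthonormality. The family is total because the vectors $n\xi_x$, $n\in N$, densely span $H_x$ by Lemma 2(a). ∎

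**Lemma 4.** *For $a\in A$ and $\sigma,\tau\in\Sigma_x$,*
$$\langle a\xi_\tau,\xi_\sigma\rangle=\hat a(\sigma\tau^*).$$

*Proof.* By linearity and continuity we may assume $a\in N$. Put $y=r(\tau)$, and write $ap_y=\kappa\rho$ with $\kappa\ge0$ and $\rho\in\Sigma_y$. The two sides are $\kappa\langle\xi_{\rho\tau},\xi_\sigma\rangle$ and $\kappa\langle\xi_\rho,\xi_{\sigma\tau^*}\rangle$. They are equal by Lemma 3, since $\rho\tau=z\sigma$ if and only if $\rho=z\sigma\tau^*$. ∎

## 4. The topology

Give $\Sigma$ the weakest topology making every $\hat a$ continuous, and give $G$ the quotient topology. The circle acts by homeomorphisms, so $q$ is open.

For $n\in N$, let $U_n=\{x:|n|(x)>0\}$, where $|n|=(n^*n)^{1/2}$. For $x\in U_n$, put $\sigma_n(x)=np_x/|n|(x)\in\Sigma$. Directly from the definitions, for $a\in A$ and $d\in D$,
$$\hat a(z\sigma_n(x))=\bar z\,\frac{E(n^*a)(x)}{|n|(x)},\qquad\widehat{ad}(\sigma)=\hat a(\sigma)\,d(s(\sigma)).\tag{4}$$
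By Lemma 3, the open set $V_n=\{\sigma:\hat n(\sigma)\ne0\}$ is exactly $\{z\sigma_n(x):z\in\mathbb T,\ x\in U_n\}$. These sets cover $\Sigma$.

**Charts.** On $V_n$ we have $d\circ s=\widehat{nd}/\hat n$ for every $d\in D$, so $s:\Sigma\to X$ is continuous. The $\mathbb T$-equivariant map
$$\mathbb T\times U_n\to V_n,\qquad(z,x)\mapsto z\sigma_n(x),$$
is continuous by (4). It has the continuous inverse $\sigma\mapsto\bigl(|\hat n(\sigma)|/\hat n(\sigma),\,s(\sigma)\bigr)$.

Therefore $s$ maps the open set $q(V_n)$ homeomorphically onto $U_n$, the bundle $q$ is trivial over $q(V_n)$, and $\Sigma$ and $G$ are locally compact. Taking $n\in D$ positive shows that $\iota$ is a homeomorphism onto an open set. In particular, both unit spaces are homeomorphic to $X$, and $G^{(0)}$ is open.

**Hausdorffness.** Points of $\Sigma$ or $G$ with different sources are separated by $s$. Let $\sigma=np_x\in\Sigma$ and $\tau\in\Sigma_x$. Then $\hat n(\tau)=\bar z$ if $\tau=z\sigma$, and $\hat n(\tau)=0$ if $\tau\notin\mathbb T\sigma$. So the functions $\hat n$ separate the remaining pairs in $\Sigma$, and the functions $|\hat n|$ do so in $G$.

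**Continuity of the operations.** If $\tau\in V_n$ has source $x$, then $n\xi_x=\hat n(\tau)\xi_\tau$. For $\sigma\in\Sigma_x$, Lemma 4 therefore gives
$$\hat a(\sigma\tau^*)=\widehat{an}(\sigma)\big/\hat n(\tau).$$
So $(\sigma,\tau)\mapsto\sigma\tau^*$ is continuous on pairs with a common source. Hence so are inversion, $\tau^*=p_{s(\tau)}\tau^*$, and multiplication, $\sigma\tau=\sigma(\tau^*)^*$.

These operations descend continuously to $G$, because $q$ is open and the composable pairs of $\Sigma$ form the full preimage of those of $G$. Since $V_n^{-1}=V_{n^*}$, the map $r$ is also a homeomorphism of $q(V_n)$ onto an open set. Thus the sets $q(V_n)$ are open bisections, $G$ is étale, and $\Sigma\to G$ is a twist.

**Grading.** If $V_m\cap V_n\ne\emptyset$, then $E(n^*m)\neq0$ by (4), so $m$ and $n$ have the same degree. We may therefore define $c$ on $V_n$ to be the degree of $n$. This map is locally constant, multiplicative and $\mathbb T$-invariant, so it grades the twist.

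**Effectiveness.** Let $n\in N\cap A_e$, and suppose that $r=s$ on a neighbourhood of $q(\sigma_n(x))$. Then $nK_w\subseteq K_w$ for all $w$ in a neighbourhood of $x$. Choose $d\in D$ supported in that neighbourhood with $d(x)=1$. By (M), $nd\in D$. So $np_x=ndp_x$ is a multiple of $p_x$, and $q(\sigma_n(x))$ is a unit.

## 5. The isomorphism

By Lemma 3 there is a unitary $W:H\to\ell^2$ with $W\xi_\sigma=\delta_\sigma$ for all $\sigma\in\Sigma$. Define an isometric $*$-homomorphism
$$\Psi:A\to B(\ell^2),\qquad\Psi(a)=WaW^*.$$
If $\hat a$ has compact support, then $\Psi(a)=\pi(\hat a)$. Indeed, both operators preserve each $\ell^2_x$, and they have the same matrix there by Lemma 4 and (1).

It remains to find the range. Let
$$B_t=\operatorname{span}\{nd:n\in N\cap A_t,\ d\in C_c(U_n)\}.$$
The norm $\|n-nd\|=\sup_x|n|(x)\,|1-d(x)|$ can be made arbitrarily small with $d\in C_c(U_n)$. So $B_t$ is dense in $A_t$ by Lemma 2(a).

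By (4), $\widehat{nd}$ vanishes off $V_n$, and in the chart on $V_n$ it is the function
$$(z,x)\mapsto\bar z\,|n|(x)\,d(x).$$
As $d$ runs through $C_c(U_n)$, these are exactly the elements of $C_c(\Sigma;G)$ supported in $V_n$. A partition of unity on $G$ now shows that $\{\hat a:a\in B_t\}$ is exactly the set of elements of $C_c(\Sigma;G)$ supported in $c^{-1}(t)$.

Taking closures gives $\Psi(A_t)=C^*_r(\Sigma;G)_t$. Taking the closed span over $t$ gives $\Psi(A)=C_r^*(\Sigma;G)$.

Finally, let $d\in C_c(X)$. Then $\hat d(zp_x)=\bar z\,d(x)$, and $\hat d$ vanishes elsewhere by Lemma 3. So $\Psi$ restricts on $D$ to the standard embedding of $C_0(G^{(0)})$. This proves Theorem A. ∎

By (4), the functional $a\mapsto\hat a(\sigma_n(x))$ is the one that [BFPR] identifies with the germ $[n,x]$. They use the weak-$*$ topology and the same product rule, so our twist is theirs.

## 6. Proof of Theorem B

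**The construction is canonical.** The only choice made above was that of $E_0$. Suppose another choice gives the expectation $F:A\to D$, and let $n\in N$. Both $E$ and $F$ fix $nE(n)^*$ and $nF(n)^*$, by Lemma 2(b). So $h=E(n)-F(n)$ satisfies $hE(n)^*=0=hF(n)^*$. Hence $hh^*=0$, and $E=F$ by Lemma 2(a).

The graded twist thus depends only on the graded pair. The last assertion of Theorem B therefore follows from the others.

Now let $X=G'^{(0)}$, $D=C_0(X)$, $A=C_r^*(\Sigma';G')\subseteq B(\ell^2)$ and $A_t=C_r^*(\Sigma';G')_t$. By (1), $d\delta_\tau=d(r(\tau))\delta_\tau$ for $d\in D$. So the eigenspace $K_x$ of $D$ in $\ell^2$ is the closed span of $\{\delta_\tau:r(\tau)=x\}$.

**The pair is $\Gamma$-Cartan.** The formulas for convolution and involution give $A_tA_u\subseteq A_{tu}$ and $A_t^*=A_{t^{-1}}$. Let $Q_t$ project onto the closed span of $\{\delta_\sigma:c'(\sigma)=t\}$. The strong sum $\Phi(a)=\sum_tQ_taQ_t$ is a faithful conditional expectation on $B(\ell^2)$. Since $A_u$ maps $Q_t\ell^2$ into $Q_{ut}\ell^2$, it fixes $A_e$ and vanishes on the other $A_u$. Thus $A$ is graded.

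Call $f\in C_c(\Sigma';G')$ *elementary* if its support lies over an open bisection on which $c'$ is constant. Then $\pi(f)$ is a homogeneous normalizer, because $f^**d*f$ and $f*d*f^*$ are supported over $X$. By a partition of unity, these normalizers densely span each $A_t$, and hence $A$. Functions $0\le d\le1$ in $C_c(X)$ that equal $1$ on larger and larger compact sets form an approximate unit for $A$.

For $a\in A$, put $j(a)(\sigma)=\langle a\delta_{s(\sigma)},\delta_\sigma\rangle$. Then $j(\pi(f))=f$ and $\|j(a)\|_\infty\le\|a\|$. By density, $j(a)$ is a covariant function in $C_0(\Sigma')$, and (1) extends to
$$\langle a\delta_\tau,\delta_\sigma\rangle=j(a)(\sigma\tau^{-1})\qquad(\sigma,\tau\in\Sigma'_x).$$
In particular, $j$ is injective.

The formula $E(a)(x)=j(a)(x)=\langle a\delta_x,\delta_x\rangle$ defines a conditional expectation onto $D$ with $E=E\circ\Phi$. It is faithful: if $E(a^*a)=0$, then $a\delta_x=0$ for all $x$, so $j(a)=0$.

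Suppose $a\in A_e$ commutes with $D$. Then $a\delta_x\in K_x$ for all $x$. So on the open set $\{j(a)\ne0\}$ we have $r=s$ and $c'=e$. By effectiveness, this set lies over $X$. Hence $j(a)=j(E(a))$, and $a\in D$. So $D$ is maximal abelian in $A_e$, and $(A,D)$ is $\Gamma$-Cartan.

**The twist is recovered.** For $\sigma\in\Sigma'$, define a partial isometry on $\ell^2$ by
$$\lambda(\sigma)\delta_\tau=\begin{cases}\delta_{\sigma\tau}&\text{if }r(\tau)=s(\sigma),\\0&\text{otherwise.}\end{cases}$$
Then $\lambda$ is injective, multiplicative and $\mathbb T$-equivariant, and $\lambda(x)$ is the projection $p_x$ onto $K_x$.

Given $\sigma\in\Sigma'_x$, choose an elementary $f$ with $f(\sigma)=1$. By (1),
$$\lambda(\sigma)=\pi(f)p_x.$$
In particular $\delta_\sigma=\pi(f)\delta_x$, so $\delta_x$ is cyclic for $\ell^2_x$. We may therefore take $(H_x,\xi_x)=(\ell^2_x,\delta_x)$ in Section 2. The displayed formula then shows that $\lambda$ maps $\Sigma'$ into $\Sigma$ and preserves degrees, and that $\xi_{\lambda(\sigma)}=\delta_\sigma$.

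The map $\lambda$ is onto. Otherwise, by Lemma 3, an element $\rho\in\Sigma$ outside its image would give a unit vector $\xi_\rho$ orthogonal to every $\delta_\sigma$.

Finally, $\hat a\circ\lambda=j(a)$, so it remains to check that the continuous functions $j(a)$ determine the topology of $\Sigma'$. Take a local trivialization in which a given point is $(1,g)$. Consider the functions $f(z,h)=\bar z\varphi(h)$, where $0\le\varphi\le1$ has small compact support and $\varphi(g)=1$. The sets $\{|f-1|<\varepsilon\}$ form a neighbourhood base at $(1,g)$.

So $\lambda:\Sigma'\to\Sigma$ is a homeomorphism. Passing to the quotients by $\mathbb T$ gives an isomorphism of graded twists. ∎

By (4), $\lambda(\sigma)=\sigma_n(s(\sigma))$ for every $n\in N$ with $j(n)(\sigma)>0$. Thus $\lambda$ is the isomorphism described in [BFPR, §6].

## 7. A remark on Cartan semigroups

Apart from the assertions about grading and effectiveness, Lemma 1 and Sections 3–5 use only the following data:

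- a faithful conditional expectation $E$ onto an abelian C\*-subalgebra $D$;
- a densely spanning $*$-semigroup $N\supseteq D$, closed under scalars, with $n^*n\in D$ and $nE(n)^*\in D$ for all $n\in N$.

The elements of such an $N$ are normalizers, since $n^*dn=(d^{1/2}n)^*(d^{1/2}n)$ for $d\ge0$. The same argument therefore proves that a C\*-algebra with a Cartan semigroup whose expectation is faithful is a reduced twisted groupoid C\*-algebra [BCLM, Theorem 1.1(2)]. We do not treat the non-faithful case, which [BCLM] also covers.
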